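# Near-optimal repair from any helper set with quasi-polynomial sub-packetization, and matching lower bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $w=d-k+1$. We construct MDS array codes in which every node can be repaired from any $d$ others with bandwidth within a factor $1+\varepsilon$ of the cut-set bound. For $d=\Omega(n)$ the sub-packetization is $\exp(O(\log^2 w/\varepsilon))$, independent of $n$. The best previous bound was $\exp(O(w\log w/\varepsilon))$. We show that the new order is optimal for diagonalizable codes repaired with a selection matrix. For arbitrary linear codes we determine, within a factor 2 in the exponent at high rate, the trade-off between sub-packetization and the number of compulsory helpers. In particular, every linear MSR code has sub-packetization at least $w^{(k-1)/(2w)}$. This closes the $\log w$ gap in the exponent of the Alrabiah–Guruswami bound.

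## 1. Setting and previous results

An $(n,k,\ell)$ MDS array code over $F$ is a linear subspace of $(F^\ell)^n$ of dimension $k\ell$ in which any $k$ of the nodes $c_1,\dots,c_n$ determine the codeword. Throughout,
$$r=n-k,\qquad d=k+w-1,\qquad 2\le w\le r .$$
Repairing a node from $d$ helpers requires downloading at least $d\ell/w$ symbols [1]. The *ratio* of a repair is its download divided by $d\ell/w$. In an *MSR code*, any $d$ helpers can repair any other node by sending $\ell/w$ symbols each. In an *$\varepsilon$-MSR code* each sends at most $(1+\varepsilon)\ell/w$. All repairs in this paper are linear.

**Constructions.**

* Li, Liu, Tang, Han, Bai and Zhang [2] obtain, for $n=2ms$ and $d<n-1$, sub-packetization $w^m$ and ratio $1+(s-1)(w-1)/d$ over a small field. Each repair has $s-1$ *compulsory* helpers, which send all their data. Removing them is left open there.
* Ramkumar, Raviv and Tamo [3] allow any helper set. They have $\ell=w^m$ and $m$ classes of nodes. Helpers in the failed node's class send everything, and the others send $\ell/w$. They also construct $\varepsilon$-MSR codes with $\ell=w^{O(w/\varepsilon)}\log n$, extending [4].
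* For $d=n-1$, where all surviving nodes help, Guruswami and Rawat [5] obtain $\ell=r^m$ and ratio $1+1/m$ over a large field.
* MSR codes exist with $\ell=w^{\lceil n/(w+1)\rceil}$ [6], following [7].

**Lower bounds.** For MSR codes, Alrabiah and Guruswami [8] proved
$$\ell\ge\Big(\frac{w^2}{w^2-w+1}\Big)^{(k-1)/2}=\exp(\Theta(k/w)),\tag{1}$$
and conjectured that the construction of [7] is optimal. Bounds $w^{\Omega(k/w)}$ were known under extra assumptions, such as optimal access or optimal update [9]. The recent bounds of [10] for non-optimal repair concern a single repair instance over a fixed field.

## 2. New results

**Theorem 1.** Let $b\ge2$, $1\le u\le t$ and $R\ge1$ be integers, and put $K=(1+(b-1)u/t)^u$. For all $k<n$ and every prime power $q\ge\min\{b^un,\ n+(bt)^u\}$, there is an $(n,k,\ell=Rb^t)$ MDS array code over $\mathbb F_q$ with the following property. Simultaneously for all $w\le\min\{r,b^u\}$, every node can be repaired from **any** $d=k+w-1$ others with ratio at most
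$$\theta_w\Big(1+\frac{n-1}{d}(K-1)\Big),\qquad \theta_w=\frac{w}{Rb^u}\Big\lceil\frac{Rb^u}{w}\Big\rceil .$$
The parity-check blocks are diagonal and can be constructed deterministically in time polynomial in $n$ and $\ell$.

We always have $\theta_w<1+1/R$, and $\theta_w=1$ if $w\mid Rb^u$. Diagonal blocks give the optimal update property [11].

**Corollary 2.** Let $0<\varepsilon\le1$, $u=\lceil\log_2w\rceil$, and let $q\ge 2wn$ be a prime power.

(a) There is a code over $\mathbb F_q$ with ratio at most $1+\varepsilon$ from any helper set and
$$\log_2\ell\le \frac{u^2}{\ln(1+\varepsilon d/(n-1))}+u+1 .$$

(b) There is an $\varepsilon$-MSR code over $\mathbb F_q$ with $\ell\le 2^{O(u^2/\varepsilon)}\log n$.

For the first converse take $n=d+1$. This covers codes that allow any helper set, by restricting them to $d+1$ nodes. Write the parity checks as $\sum_jA_{p,j}c_j=0$ for $1\le p\le w$, with $\ell\times\ell$ blocks $A_{p,j}$.

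Call the blocks *diagonalizable* if they are simultaneously diagonalizable over the algebraic closure of $F$. Examples are the codes of Theorem 1 and all scalar MDS codes over $\mathbb F_{q^\ell}$, including Reed–Solomon codes.

A *selection scheme* for node $i$ applies one $(\ell/w)\times\ell$ matrix to all $w$ checks, as in [2,3,11]. Its row space $S_i$ must satisfy $\sum_pS_iA_{p,i}=F^\ell$, and helper $j$ sends $\dim\sum_pS_iA_{p,j}$ symbols.

**Theorem 3.** Let $n=d+1$ and $\varepsilon>0$. Suppose the blocks are diagonalizable and every node has a repair of ratio at most $1+\varepsilon$.

(a) If these repairs are selection schemes and $n\ge \ln w/\ln(1+\varepsilon)$, then
$$\ln\ell\ge\frac{(\ln w)^2}{2\ln(1+\varepsilon)}+\frac{\ln w}{2}.$$

(b) For arbitrary linear repairs, put $\kappa=1+(w^2+w+1)\varepsilon$. If $k-1\ge\ln w/\ln\kappa$, then
$$\ln\ell\ge\frac{(\ln w)^2}{2\ln\kappa}-\frac{\ln w}{2}.$$

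So for long codes with $d=\Omega(n)$, the order $\log\ell=\Theta(\log^2w/\varepsilon)$ of Corollary 2(a) is optimal in the class (a). For fixed $w$, the order $1/\varepsilon$ is optimal for diagonalizable codes under all linear repairs.

The last theorem assumes no structure. Say that a code has *property $P(h)$* if each node $i$ has a set $D_i$ of at most $h$ other nodes such that $i$ can be repaired from any $d$ helpers that include $D_i$, with each helper outside $D_i$ sending at most $\ell/w$ symbols. The code of [2] has $P(h)$ with $\ell=w^m$ and $h=n/(2m)-1$. MSR codes have $P(0)$.

**Theorem 4.**

(a) Every linear MDS array code with property $P(h)$ satisfies
$$\log_w\ell\ge\frac1{2w}\Big\lfloor\frac{k-1}{h+1}\Big\rfloor .$$
In particular, every linear MSR code has $\ell\ge w^{(k-1)/(2w)}$.

(b) Let $m\ge1$ and $h=\lceil n/((w+1)m)\rceil-1\le d$. Over every sufficiently large field there is an $(n,k,w^m)$ MDS array code with property $P(h)$, and hence with ratio at most $1+h(w-1)/d$.

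The MSR bound improves (1) for every $w\ge2$ and $k\ge2$. With [6], it shows that the least sub-packetization of linear MSR codes is $w^{\Theta(k/w)}$ whenever $k\ge n/2$.

The table gives the value of $\varepsilon\log_2\ell$ attained in the limit $n\to\infty$, $d/n\to1$, and then $\varepsilon\to0$.

| Code | Helper sets | Field size | $\varepsilon\log_2\ell$ | $w=64$ |
|---|---|---|---|---|
| [2] | compulsory nodes | $n+O(1)$ | $\frac{w-1}{2}\log_2w$ | 189 |
| [3] | any | $O(wn)$ | $(w-1)\log_2w$ | 378 |
| Theorem 1 | any | $n+O(1)$ | $\lceil\log_2w\rceil^2$ | 36 |
| Theorem 4(b) | compulsory nodes | large | $\frac{w-1}{w+1}\log_2w$ | 5.8 |

Theorem 1 has a smaller exponent than [3] for every $w\ge4$. With $b=w$ and $u=1$ it matches [3] for $w=2,3$. It has a smaller exponent than [2] for $w=8$ and all $w\ge11$, although it uses no compulsory nodes. Theorem 4(b) has a smaller exponent than [2] for every $w$, at the cost of a larger field. These results concern bandwidth, not the amount of data read by the helpers.

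## 3. The construction

Each row of the array is a generalized Reed–Solomon code whose evaluation points depend on the row, as in Ye and Barg [11]. Chowdhury and Vardy [12] let a node depend on a window of several small digits, with $\ell$ still exponential in $n$. We give each node a subset of a fixed pool of $t$ digits. A helper's download will depend only on the overlap of its subset with that of the failed node.

### Proof of Theorem 1

**The subsets.** For a fixed $u$-subset $T'$ of $[t]$ and a uniformly random $u$-subset $T$,
$$\mathbb E\, b^{|T\cap T'|}=\sum_{I\subseteq T'}(b-1)^{|I|}\Pr[I\subseteq T]\le\sum_{I\subseteq T'}\Big(\frac{(b-1)u}{t}\Big)^{|I|}=K.\tag{2}$$
We want $u$-subsets $T_1,\dots,T_n$ such that
$$\sum_{j\ne i}b^{|T_i\cap T_j|}\le(n-1)K\quad\text{for every } i.\tag{3}$$
Start with any subsets. While some $i$ violates (3), replace $T_i$ by a subset minimizing the left side. By (2), this strictly decreases the integer $\sum_{i<j}b^{|T_i\cap T_j|}$. The process therefore stops within $n^2b^u$ steps. Each step examines at most $2^t\le\ell$ subsets.

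**The code.** Index the rows by $v=(\sigma,x)\in[R]\times\mathbb Z_b^t$. For each subset $T$, split the nodes with $T_j=T$ into as few batches of size at most $b^u$ as possible. There are at most $\min\{n,\ n/b^u+t^u\}$ batches. Hence each batch can be given its own $b^u$ field elements $\alpha(y)$, $y\in\mathbb Z_b^T$, with no element used twice.

Give the nodes of a batch distinct offsets $y_j\in\mathbb Z_b^T$, and put
$$\lambda_j(v)=\alpha(x|_{T_j}+y_j).$$
In every row, $\lambda_1(v),\dots,\lambda_n(v)$ are distinct. Also $\lambda_j(v)$ is an injective function of $x|_{T_j}$. Define the code by
$$\sum_{j=1}^n\lambda_j(v)^p\,c_j(v)=0\qquad(0\le p<r,\ \text{all } v).$$
Each row has a Vandermonde parity-check matrix, so the code is MDS.

**Repair.** Let node $i$ fail, let $H$ be the helper set, and let $L$ be the set of the other $r-w$ nodes. As in [3], we remove $L$ with the polynomial $f_v(X)=\prod_{l\in L}(X-\lambda_l(v))$. Put $z_j(v)=f_v(\lambda_j(v))\,c_j(v)$. Since $X^pf_v(X)$ has degree less than $r$ for $p<w$,
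$$\lambda_i(v)^pz_i(v)=-\sum_{j\in H}\lambda_j(v)^pz_j(v)\qquad(0\le p<w).\tag{4}$$

Fix the digits of $x$ outside $T_i$. List the $Rb^u$ corresponding rows so that $x|_{T_i}$ runs $R$ times through all its values, in the same order each time. Cut the list into consecutive *groups* of $w$ rows, the last possibly shorter. Doing this for every choice of the fixed digits gives $b^{t-u}\lceil Rb^u/w\rceil=\theta_w\ell/w$ groups.

On a group $G$, the function $\lambda_i$ is injective because $w\le b^u$. The function $\lambda_j$ takes at most $b^{|T_i\cap T_j|}$ values on $G$, because only the digits in $T_i$ vary. For each such value $a$, helper $j$ sends
$$\sum_{v\in G:\ \lambda_j(v)=a}z_j(v).$$
Summing (4) over $G$, we learn $\sum_{v\in G}\lambda_i(v)^pz_i(v)$ for all $p<w$. This Vandermonde system determines $z_i(v)$ for $v\in G$. Since $f_v(\lambda_i(v))\ne0$, it determines $c_i(v)$.

Helper $j$ sends at most $b^{|T_i\cap T_j|}\,\theta_w\ell/w$ symbols. By (3),
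$$\sum_{j\in H}b^{|T_i\cap T_j|}\le d+\sum_{j\ne i}\big(b^{|T_i\cap T_j|}-1\big)\le d+(n-1)(K-1).\qquad\square$$

The equations (4) are diagonal parity checks for the restriction to $H\cup\{i\}$. When $\theta_w=1$ the repair is a selection scheme for them, with $S_i$ spanned by the indicator vectors of the groups. So Theorem 3(a) applies to these codes.

### Proof of Corollary 2

Take $b=2$ and let $R$ be the odd part of $w$, so that $\theta_w=1$. Note that $K\le e^{u^2/t}$. For (a), take $t=\lceil u^2/\ln(1+\varepsilon d/(n-1))\rceil$.

For (b) we stack codes, as in [4]. Take $t=\lceil u^2/\ln(1+\varepsilon/2)\rceil$ and stack $N=\lceil 12\cdot2^u\varepsilon^{-1}\ln n\rceil$ copies of the construction. Choose all subsets in all copies independently and uniformly. The MDS property and the repair procedure hold for any subsets.

For a pair $i\ne j$, the $N$ variables $2^{-u}(2^{|T_i\cap T_j|}-1)$ are independent and lie in $[0,1]$. By (2), their means are at most $\mu=\varepsilon/2^{u+1}$. By Chernoff's bound, their sum exceeds $2N\mu$ with probability at most $e^{-N\mu/3}\le n^{-2}$. So for some choice, the average of $2^{|T_i\cap T_j|}$ over the copies is at most $1+\varepsilon$ for every pair. This code is $\varepsilon$-MSR with $\ell=NR2^t$. $\square$

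## 4. A normal form for linear repair

Let $n=k+w$, and let $V=F^\ell$ consist of row vectors. A linear repair of node $i$ expresses $c_i$ through the downloaded symbols, and so gives $\ell$ dual codewords. Hence there are $\ell\times\ell$ matrices $M_1,\dots,M_w$ such that $\sum_pM_pA_{p,i}$ is invertible and helper $j$ sends at least
$$\beta_{ij}=\operatorname{rank}\sum_pM_pA_{p,j}$$
symbols. For a subspace $S\subseteq V$ and a space of matrices $B$, write $SB$ for the span of all products. The next lemma extends the reduction for MSR codes used in [8,9].

**Lemma 5.** Choose a set $P$ of $w$ nodes and one further node $o$. For each remaining node $j$ there are a subspace $S_j\subseteq V$ and matrices $\Phi_{p,j}$ ($p\in P$), whose span $B_j$ contains the identity, such that for remaining nodes $i\ne j$:

1. $S_iB_i=V$;
2. $\dim S_i\le\beta_{io}+\sum_{p\in P}\beta_{ip}-\ell$;
3. $\dim S_iB_j\le\beta_{ij}+w\dim S_i-\ell$.

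If all the $A_{p,j}$ are diagonal, so are all the $\Phi_{p,j}$.

*Proof.* Multiply the parity-check matrix on the left by the inverse of its $P$-part. Index the block rows by $P$, so that node $p\in P$ occurs only in block row $p$. By the MDS property, every block of a node outside $P$ is now invertible.

Multiply each block row on the left so that all blocks of $o$ equal $I$. Then multiply the other block columns on the right so that each contains a block $I$. Call the resulting blocks $\Phi_{p,j}$. These operations preserve diagonality, and they preserve the numbers $\beta_{ij}$ once the $M_p$ are transformed accordingly.

Let $\mathcal M\subseteq V^P$ be the row space of $(M_p)_{p\in P}$ for node $i$, and let $\pi_j(y)=\sum_py_p\Phi_{p,j}$. Then $\pi_i(\mathcal M)=V$, $\dim\mathcal M=\ell$, and $\dim\pi_j(\mathcal M)=\beta_{ij}$. The projection $W_p$ of $\mathcal M$ to coordinate $p$ has dimension $\beta_{ip}$. Put
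$$S_i=\sum_pW_p=\pi_o\Big(\bigoplus_pW_p\Big).$$
The space $\mathcal M$ has codimension $\sum_p\beta_{ip}-\ell$ in $\bigoplus_pW_p$, which gives part 2. It has codimension $w\dim S_i-\ell$ in $S_i^P$, and $S_iB_j=\pi_j(S_i^P)$. This gives parts 1 and 3. $\square$

## 5. Diagonalizable codes

In this section $F$ is infinite and $V=F^\Omega$, $|\Omega|=\ell$, carries the coordinatewise product. For subspaces $X,Y$ of $V$, let $XY$ be the span of all products. We need a linear form of Petridis's sumset lemma [13].

**Lemma 6.** Let $B_j$ be finitely many subspaces and let $\Lambda,a_j\ge0$. Put $\varphi(X)=\Lambda\dim X-\sum_ja_j\dim XB_j$. If $\varphi(X')\le\varphi(X)$ for all subspaces $X'\subseteq X$, then for every subspace $C$,
$$\sum_ja_j\dim XCB_j\le\Lambda\dim XC .$$

*Proof.* Use induction on $\dim C$, the case $C=0$ being trivial. Write $C=C'\oplus\langle c\rangle$ and let $X'=\{x\in X: xc\in XC'\}$. Then
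$$\dim XC-\dim XC'=\dim X-\dim X'.$$
Since $cX'B_j\subseteq XC'B_j$,
$$\dim XCB_j-\dim XC'B_j\le\dim XB_j-\dim X'B_j .$$
Multiply by $a_j$, sum over $j$, and use $\varphi(X')\le\varphi(X)$. $\square$

**Proposition 7.** Let $B_0$ be spanned by the all-one vector. Suppose that subspaces $S_i,B_i$ ($1\le i\le m$) and numbers $\kappa_{ij}>0$ satisfy
$$\dim B_i\le w,\qquad S_iB_i=V,\qquad \dim S_iB_j\le\kappa_{ij}\,\ell/w\quad(0\le j<i).$$
Then $\ell\ge g_1\cdots g_m$, where $g_i=w/\prod_{j=0}^{i-1}\kappa_{ij}$.

*Proof.* Put $\eta=1/(4m)$, $\Lambda=m/\eta$ and $C_i=B_0B_1\cdots B_i$. We first prove the bound up to a factor depending only on $m$, and then remove that factor.

*Step 1: a large part of $S_i$ grows slowly under $C_{i-1}$.* Choose $X_i\subseteq S_i$ maximizing
$$\Lambda\dim X-\sum_{j=1}^{i-1}\kappa_{ij}^{-1}\dim XB_j .$$
Comparison with $X=S_i$ gives $\Lambda\dim X_i\ge\Lambda\dim S_i-m\ell/w$. So $X_i$ has codimension at most $\eta\ell/w$ in $S_i$, and
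$$\dim X_iB_i\ge(1-\eta)\ell.\tag{5}$$
Lemma 6 gives $\dim X_iCB_j\le\Lambda\kappa_{ij}\dim X_iC$ for every $C$ and $1\le j<i$. Apply this with $C=C_{j-1}$ for $j=1,\dots,i-1$, starting from $\dim X_i\le\kappa_{i0}\ell/w$. We obtain
$$\dim X_iC_{i-1}\le\Lambda^m\ell/g_i.\tag{6}$$

*Step 2: $C_{i-1}$ grows quickly under $B_i$, outside a few coordinates.* Put $L_i=\eta g_i/\Lambda^m$. We construct sets $\Omega=\Omega_m\supseteq\dots\supseteq\Omega_0$ with
$$|\Omega_i\setminus\Omega_{i-1}|\le2\eta\ell,\qquad \dim (C_{i-1}|_{\Omega_{i-1}})\le\frac{\dim (C_i|_{\Omega_i})}{L_i}.\tag{7}$$

Given $\Omega_i$, let a bar denote restriction to $\Omega_i$. Choose $Y\subseteq\bar C_{i-1}$ maximizing $L_i\dim Y-\dim Y\bar B_i$. Comparison with $\bar C_{i-1}$ shows that $Y$ has codimension at most $(\dim\bar C_i)/L_i$ in $\bar C_{i-1}$. By Lemma 6 and (6),
$$\dim Y\bar X_i\bar B_i\le L_i\dim Y\bar X_i\le L_i\dim X_iC_{i-1}\le\eta\ell .$$

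Let $Z$ be the union of the supports of the vectors of $Y$. Since $F$ is infinite, some $y\in Y$ has support exactly $Z$. Multiplication by $y$ has rank $|Z|$ on $F^{\Omega_i}$. By (5), $\bar X_i\bar B_i$ has codimension at most $\eta\ell$ in that space. Hence
$$|Z|-\eta\ell\le\dim y\bar X_i\bar B_i\le\eta\ell .$$
Set $\Omega_{i-1}=\Omega_i\setminus Z$. Restriction to this set kills $Y$, so (7) holds.

Now $|\Omega_0|\ge\ell/2>0$, so $C_0|_{\Omega_0}$ has dimension 1. Since $\dim C_m\le\ell$, (7) gives
$$\ell\ge L_1\cdots L_m=c_m\,g_1\cdots g_m,\qquad c_m=(\eta/\Lambda^m)^m .$$

*Step 3: the tensor power trick.* The constant $c_m$ depends only on $m$. Apply the last inequality to $S_i^{\otimes N}$ and $B_i^{\otimes N}$ in $F^{\Omega^N}$, with parameters $\ell^N$, $w^N$ and $\kappa_{ij}^N$. It gives $\ell^N\ge c_m(g_1\cdots g_m)^N$. Take $N$-th roots and let $N\to\infty$. $\square$

### Proof of Theorem 3

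Ranks do not change under field extension or conjugation. We may therefore assume that $F$ is algebraically closed and that the blocks are diagonal. Identify diagonal matrices with vectors. For a uniformly random ordered pair of distinct nodes, the hypothesis gives
$$\mathbb E\,\beta_{ij}\le(1+\varepsilon)\ell/w .$$

(a) Put $a=\ln(1+\varepsilon)$, $x=(\ln w)/a$ and $m=\lceil x\rceil\le n$. Choose a uniformly random sequence of $m$ distinct nodes and label them $1,\dots,m$. Apply Proposition 7 with $B_j=\operatorname{span}_pA_{p,j}$, $\kappa_{i0}=1$ and $\kappa_{ij}=w\beta_{ij}/\ell$. These numbers are positive, since $S_i\ne0$ and $B_j$ has full support.

Jensen's inequality gives $\mathbb E\ln\kappa_{ij}\le a$. Taking logarithms and expectations,
$$\ln\ell\ge a\sum_{i=1}^m(x-i+1)=\frac a2\,m(2x+1-m)\ge\frac a2\,x(x+1).$$
The last step uses $x\le m\le x+1$. This is the claimed bound.

(b) Put $a=\ln\kappa$, $x=(\ln w)/a$ and $m=\lfloor x\rfloor\le k-1$. The claim is trivial if $m=0$. Otherwise choose a uniformly random sequence of $w+1+m$ distinct nodes, and use them as $P$, $o$ and $1,\dots,m$. Lemma 5 gives
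$$\mathbb E\dim S_i\le(1+(w+1)\varepsilon)\frac\ell w\le\kappa\frac\ell w,\qquad \mathbb E\dim S_iB_j\le(1+\varepsilon)\frac\ell w+(w+1)\varepsilon\ell=\kappa\frac\ell w .$$
Apply Proposition 7 with $\kappa_{ij}=(w/\ell)\dim S_iB_j$ for $0\le j<i$. As before,
$$\ln\ell\ge a\sum_{i=1}^m(x-i)=\frac a2\,m(2x-1-m)\ge\frac a2\,x(x-1).\qquad\square$$

## 6. Arbitrary linear codes

Alrabiah and Guruswami [8] track the dimension of the space of matrices preserving $S_1,\dots,S_i$. We split this dimension among the vectors of a weighted basis. The share of a basis vector in $S_i$ drops by a full factor $w$ at step $i$, and this gains the factor $\log w$. Here $F$ is any field.

**Proposition 8.** Let $S_1,\dots,S_m\subseteq V=F^\ell$ have dimension $\ell/w$. Suppose that matrices $\Phi_{p,i}$ ($1\le p\le w$) satisfy
$$\sum_pS_i\Phi_{p,i}=V,\qquad S_a\Phi_{p,i}\subseteq S_a\quad(a<i).$$
Then $\ell^2\ge w^{m/w}$.

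*Proof.* Let $\mathcal A_i$ be the space of $\ell\times\ell$ matrices $Y$ with $S_aY\subseteq S_a$ for all $a\le i$. Thus $\mathcal A_0$ consists of all matrices. For a subspace $U$, let $\rho_i(U)$ be the dimension of the space of restrictions $\{Y|_U:Y\in\mathcal A_i\}$. For a vector $v$, put
$$\Delta_i(v\mid U)=\rho_i(U+\langle v\rangle)-\rho_i(U)=\dim\{vY:\ Y\in\mathcal A_i,\ UY=0\}.$$
This quantity has three properties:

* (i) it does not increase when $U$ grows;
* (ii) $\Delta_i(v\mid U)\le\Delta_{i-1}(v\mid U)$;
* (iii) if $v\in S_i$, then $w\,\Delta_i(v\mid U)\le\Delta_{i-1}(v\mid U)$.

The first two are immediate. For (iii), let $N=\{vY:Y\in\mathcal A_i,\ UY=0\}$, which is a subspace of $S_i$. For every such $Y$, the matrix $Y\Phi_{p,i}$ lies in $\mathcal A_{i-1}$ and kills $U$. Hence $\Delta_{i-1}(v\mid U)\ge\dim\sum_pN\Phi_{p,i}$. The map $(y_p)\mapsto\sum_py_p\Phi_{p,i}$ from $S_i^w$ to $V$ is onto, and so is bijective by counting dimensions. Therefore $\dim\sum_pN\Phi_{p,i}=w\dim N$, which proves (iii).

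A *weighted basis* is a basis $v_1,\dots,v_\ell$ of $V$ with weights $\mu_s>0$. Define its *$i$-cost* as the maximum, over all orderings of the basis, of
$$\sum_s\mu_s\,\Delta_i(v_s\mid\text{span of the earlier vectors}).\tag{8}$$
Let $U_x=\operatorname{span}\{v_s:\mu_s>x\}$. We claim that
$$i\text{-cost}=\int_0^\infty\rho_i(U_x)\,dx.\tag{9}$$
This is Edmonds's greedy formula for submodular functions. To prove it, write (8) as the integral over $x$ of the sum of the terms $\Delta_i(v_s\mid\cdot)$ with $\mu_s>x$. By (i), this sum can only grow if we condition only on the earlier vectors of weight greater than $x$. It then telescopes to $\rho_i(U_x)$. Equality holds for every $x$ when the weights are in decreasing order. This proves (9).

We now show by induction on $i$ that *some weighted basis has $i$-cost at most $\ell^2$ and $\prod_s\mu_s=w^{i\ell/w}$.* For $i=0$, take any basis with all weights 1.

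Take such a basis for $i-1$, and consider its chain of subspaces $U_x$. We choose a new basis for the same chain. For consecutive members $U\subset U'$, choose vectors of $S_i\cap U'$ forming a basis modulo $S_i\cap U$. They are independent modulo $U$. Complete them to a basis of $U'$ modulo $U$, and give all these vectors the weight belonging to this step of the chain.

The new basis has the same weights and the same spaces $U_x$. By (9) it has the same $(i-1)$-cost. It also contains a basis of $S_i$. Multiply the weights of these $\ell/w$ vectors by $w$. By (ii) and (iii), in every ordering, each term of (8) for $i$ with the new weights is at most the corresponding term for $i-1$ with the old weights. So the $i$-cost is at most $\ell^2$, and the induction is complete.

For $i=m$, some basis vector $v$ has weight at least $w^{m/w}$. Put it first in the ordering. The identity lies in $\mathcal A_m$, so $\Delta_m(v\mid0)\ge1$. Hence $w^{m/w}\le\ell^2$. $\square$

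### Proof of Theorem 4(a)

Let $m=\lfloor(k-1)/(h+1)\rfloor$, and assume $m\ge1$. Repeat the following $m$ times: choose an unmarked node $i$, and mark it and all of $D_i$. Label the chosen nodes $1,\dots,m$ in order. Then $j\notin D_i$ for $i<j\le m$.

At most $k-1$ nodes are marked. Restrict the code to $k+w$ nodes that include all the marked ones. Each chosen node can be repaired from the other $d$ nodes as in $P(h)$. At least $w+1$ of the $k+w$ nodes are unmarked, and we choose $P$ and $o$ among them.

Apply Lemma 5. For a chosen node $i$, part 2 gives $\dim S_i\le(w+1)\ell/w-\ell=\ell/w$, and part 1 forces equality. For $i<j\le m$, part 3 gives $\dim S_iB_j\le\ell/w$. Since $B_j$ contains the identity, $S_iB_j=S_i$. Proposition 8 now gives $\ell\ge w^{m/(2w)}$. $\square$

**Remark.** For a diagonalizable code, Proposition 7 applies to the same subspaces in reverse order, with all $\kappa_{ij}=1$. It gives $\ell\ge w^m$. So diagonalizable codes in which every helper sends either $\ell/w$ symbols or everything cannot beat the exponent of [3] in the table. The intermediate download sizes in Theorem 1 are essential.

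### Proof of Theorem 4(b)

We use the eigenvector configuration of [7], repeated over classes of nodes as in [2,14]. The case $d=n-1$ is essentially in [14], and the case $h=0$ is in [6].

Let $e_0,\dots,e_w\in F^w$ be row vectors, any $w$ of which are independent. Distribute the nodes as evenly as possible among the classes $(g,a)\in[m]\times\{0,\dots,w\}$. Let $D_i$ consist of the other nodes in the class of $i$, so that $|D_i|\le h$.

For $j$ in class $(g,a)$, define the $w\times w$ matrix $Q_j$ by $e_sQ_j=\lambda_{j,s}e_s$ for $s\ne a$, where the $\lambda_{j,s}$ are indeterminates. Let $A_j$ act as $Q_j$ on the $g$-th factor of $(F^w)^{\otimes m}$ and as the identity on the other factors. The parity checks are
$$\sum_jA_j^pc_j=0\qquad(0\le p<r).$$
Each determinant required for the MDS property is a nonzero polynomial. Indeed, the substitution $\lambda_{j,s}=\lambda_j$ makes it a power of a Vandermonde determinant.

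Let node $i$ of class $(g,a)$ fail. Put $N_s=I\otimes\dots\otimes e_s\otimes\dots\otimes I$, with $e_s$ in position $g$. For $j$ in any other class, $N_aA_j=E_jN_a$ for a square matrix $E_j$. If $j$ uses the factor $g$, then $E_j=\lambda_{j,a}I$. Otherwise $E_j$ is $Q_j$ acting on its own factor.

The helpers in $D_i$ send $c_j$, and the other helpers send $N_ac_j$. Multiplying the checks by $N_a$ gives $r\ell/w$ equations. The unknowns are $c_i$ and the vectors $N_ac_l$ of the $r-w$ non-helpers, so the system is square.

Write $e_a=\sum_{s\ne a}\gamma_se_s$, where all $\gamma_s\ne0$. Then
$$N_aA_i^pc_i=\sum_{s\ne a}\lambda_{i,s}^p\,\gamma_sN_sc_i ,$$
and the map $c_i\mapsto(\gamma_sN_sc_i)_{s\ne a}$ is invertible. Substitute $\lambda_{l,s}=\lambda_l$ for each non-helper $l$. The system becomes a Vandermonde system in the $r$ distinct indeterminates $\lambda_{i,s}$ and $\lambda_l$. Its determinant is therefore a nonzero polynomial.

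The product of all these determinants is nonzero, and its degree is bounded in terms of $n$ and $\ell$. Over a sufficiently large field it is nonzero at some point, which defines the code. $\square$

## 7. What remains open

Theorem 3 assumes diagonalizable blocks. We do not know whether general linear codes can allow any helper set with $\ell=w^{O(1/\varepsilon)}$ independent of $n$. Theorem 4(a) proves the Alrabiah–Guruswami conjecture only up to a factor $2w/(w+1)<2$ in the leading term of the exponent.

## References

1. A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright, K. Ramchandran, Network coding for distributed storage systems, *IEEE Trans. Inf. Theory*, 2010.
2. J. Li, Y. Liu, X. Tang, Y. S. Han, B. Bai, G. Zhang, MDS array codes with small sub-packetization levels and small repair degrees, arXiv:2308.14527.
3. V. Ramkumar, N. Raviv, I. Tamo, ε-MSR codes for any set of helper nodes, arXiv:2408.16584.
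4. A. S. Rawat, I. Tamo, V. Guruswami, K. Efremenko, MDS code constructions with small sub-packetization and near-optimal repair bandwidth, arXiv:1709.08216.
5. V. Guruswami, A. S. Rawat, New MDS codes with small sub-packetization and near-optimal repair bandwidth, arXiv:1608.00191.
6. G. Li, N. Wang, S. Hu, M. Ye, MSR codes with linear field size and smallest sub-packetization for any number of helper nodes, arXiv:2303.10467.
7. Z. Wang, I. Tamo, J. Bruck, Explicit MDS codes for optimal repair bandwidth, arXiv:1411.6328.
8. O. Alrabiah, V. Guruswami, An exponential lower bound on the sub-packetization of minimum storage regenerating codes, *IEEE Trans. Inf. Theory*, 2021.
9. I. Tamo, Z. Wang, J. Bruck, Access versus bandwidth in codes for storage, *IEEE Trans. Inf. Theory*, 2014.
10. Z. Zhang, G. Li, S. Hu, From linear exact repair to mixed-alphabet codes: the bandwidth-subpacketization tradeoff of MDS array codes, arXiv:2610.29144.
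11. M. Ye, A. Barg, Explicit constructions of high-rate MDS array codes with optimal repair bandwidth, *IEEE Trans. Inf. Theory*, 2017.
12. A. Chowdhury, A. Vardy, Improved schemes for asymptotically optimal repair of MDS codes, arXiv:1710.01867.
13. G. Petridis, New proofs of Plünnecke-type estimates for product sets in groups, *Combinatorica*, 2012.
14. J. Li, Y. Liu, X. Tang, A systematic construction of MDS codes with small sub-packetization level and near-optimal repair bandwidth, arXiv:1901.08254.
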